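\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\LCH}{\mathbf{LCH}}
\newcommand{\CH}{\mathbf{CH}}
\newcommand{\PrL}{\mathbf{Pr}^{L}_{\mathrm{st}}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\cIdem}{\mathrm{cIdem}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
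\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\colim}{colim}

\title{Canonical descent characterizes sheaves among six functor formalisms on $\LCH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a six functor formalism $D$ on locally compact Hausdorff spaces is equivalent to $\Shv(-,D(\pt))$ if and only if it has canonical descent. This removes three of the four hypotheses from a theorem of Bunke and Volpe. The exhaustion axiom, which is part of canonical descent, need only be checked on regular cardinals, and for second countable spaces only on $\nat$. Examples show that the remaining conditions cannot be omitted. Along the way we extend Clausen's uniqueness theorem for cohomology theories on compact Hausdorff spaces to arbitrary cocomplete stable targets.
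\end{abstract}

\tableofcontents

\section{Introduction}

A six functor formalism assigns a category to each space and relates these categories by pullbacks, pushforwards and tensor products. With precise definitions now available \cite{Sch,HM}, one can try to classify the formalisms on a given category of spaces. On the category $\LCH$ of locally compact Hausdorff spaces, every presentably symmetric monoidal stable $\infty$-category $E$ gives the formalism $\Shv(-,E)$ of $E$-valued sheaves \cite{Vol}. The problem is to decide which axioms force a formalism $D$ to be of this form.

The basic axiom is \emph{canonical descent}. It has two parts: $D$ is \emph{localizing}, so that an open subset and its complement give a recollement, and $D$ has \emph{open exhaustions}, so that filtered open covers give limits of categories. Zhu \cite{Zhu} showed that $\Shv(-,\Sp)$ is initial among the formalisms which have canonical descent, take dualizable values, and satisfy profinite descent and hyperdescent. Bunke and Volpe \cite[Theorem 1.1]{BV} then proved that $D\simeq\Shv(-,D(\pt))$ under four hypotheses:
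\begin{enumerate}
\item[(a)] $D$ has canonical descent;
\item[(b)] $D$ is section-determined, that is, sections over open subsets detect equivalences;
\item[(c)] the cohomology $\Gamma^D$ is finitary, that is, it sends cofiltered limits of compact Hausdorff spaces to colimits;
\item[(d)] $D(\pt)$ is dualizable.
\end{enumerate}
They also sketch a variant in which (d) is replaced by homotopy invariance of $\Gamma^D$, and announce a detailed treatment by Ramzi, Volpe and Wolf \cite[Remark 3.15]{BV}.

Our main result is that (a) is enough. Since sheaves satisfy (a), this gives a complete characterization.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{kor:class}]\label{intro:main}
Let $D$ be a six functor formalism on $\LCH$. If $D$ has canonical descent, then it is canonically equivalent to $\Shv(-,D(\pt))$. Moreover, $D\mapsto D(\pt)$ is an equivalence from the $\infty$-category of six functor formalisms with canonical descent to $\CAlg(\PrL)$.
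\end{theorem}

Our second result weakens (a) itself. For a regular cardinal $\kappa$, viewed as the space $[0,\kappa)$ with the order topology, consider the condition
\begin{itemize}
\item[$(\mathrm E_\kappa)$] the restrictions $D([0,\kappa))\to D([0,\alpha))$, for $\alpha<\kappa$, are jointly conservative.
\end{itemize}

\begin{theorem}[Theorems \ref{thm:tfae} and \ref{thm:countable}]\label{intro:tfae}
For a localizing six functor formalism $D$ on $\LCH$ the following are equivalent:
\begin{enumerate}
\item $D\simeq\Shv(-,D(\pt))$;
\item $D$ has open exhaustions;
\item $D$ is finitary;
\item $D$ is stalk-determined on every ordinal;
\item $D$ satisfies $(\mathrm E_\kappa)$ for every regular cardinal $\kappa$.
\end{enumerate}
On second countable spaces, a localizing formalism is equivalent to sheaves if and only if it is stalk-determined on the discrete space $\nat$.
\end{theorem}

These hypotheses are sharp in the following sense. For each regular $\kappa$ there is a localizing formalism which violates $(\mathrm E_\kappa)$ and satisfies $(\mathrm E_\lambda)$ for all other regular $\lambda$ (Proposition \ref{prop:Dkappa}). Localization cannot be dropped, nor can it be replaced by descent for open covers (Examples \ref{ex:square} and \ref{ex:sheafy}).

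We now describe the proofs. We use the comparison map $\Shv(-,D(\pt))\to D$ constructed in \cite{BV}, and we follow \cite{BV} in reducing its full faithfulness to a statement about cohomology. Hypothesis (b) is removed by resolving the diagonal of $X\times X$, a method which goes back to Beilinson \cite{Bei}. Hypotheses (c) and (d) enter \cite{BV} through a theorem of Clausen \cite[Section 3.6]{KNP}, by which a finitary excisive functor on compact Hausdorff spaces with dualizable target is determined by its value on the point. The equivariant extension of this theorem in \cite{AMN}, and the automatic homotopy invariance in \cite[Section 6]{Leh}, likewise require a compactly assembled target. We prove the following version, in which $\CH$ denotes the category of compact Hausdorff spaces.

\begin{theorem}[Theorem \ref{thm:coh}]\label{intro:coh}
Let $\cC$ be any cocomplete stable $\infty$-category. A functor $\CH^{\op}\to\cC$ which vanishes on $\emptyset$, satisfies closed excision, and sends cofiltered intersections of closed subsets to colimits is homotopy invariant and finitary. A transformation between two such functors is an equivalence if it is one on the point.
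\end{theorem}

In this generality stalks are of no use. We replace them by an Eilenberg swindle, which computes the value on the Cantor set, and then pass to the interval by dyadic subdivision. The auxiliary space in this argument is a discrete analogue of Milnor's compactified telescope \cite{Mil}, and the use of the operator ``shift minus identity'' on a convergent sequence is familiar from Clausen and Scholze's theory of solid modules. The same swindle, on longer ordinals, proves Theorem \ref{intro:tfae}.

We mention two applications. First, for a localizing formalism any one of Zhu's axioms of open exhaustion, profinite descent and hyperdescent already forces it to be sheaves, with no dualizability assumption. Second, to identify a formalism given by other means with sheaves, such as the parametrized $E$-theory of \cite{Bun}, one only has to verify canonical descent.

\section{Definitions}

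In this section we fix the terminology, which follows \cite[Section 2]{BV}, and record some formal consequences of the axioms. We write $\CAlg(\PrL)$ for the $\infty$-category of presentably symmetric monoidal stable $\infty$-categories, and $p_X:X\to\pt$ for the projection. Ordinals carry the order topology. Limit ordinals are nonzero and regular cardinals are infinite. A family of objects \emph{generates} a presentable stable $\infty$-category if it lies in no proper full stable subcategory closed under colimits.

\subsection{Six functor formalisms}

Let $I$ be the class of open inclusions and $P$ the class of proper maps in $\LCH$.

\begin{ddd}[{\cite[Definition 2.5]{BV}}]
A \emph{six functor formalism} on $(\LCH,I,P)$, or simply on $\LCH$, is a functor $D:\LCH^{\op}\to\CAlg(\PrL)$, written $f\mapsto f^*$ on morphisms, with the following properties.
\begin{enumerate}
\item For $j$ in $I$, the functor $j^*$ has a left adjoint $j_!$ which satisfies base change along all maps (I-bc) and the projection formula (I-pf).
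\item For $p$ in $P$, the right adjoint $p_*$ of $p^*$ is cocontinuous (P-ra), and it satisfies base change along all maps (P-bc) and the projection formula (P-pf).
\item For $j:U\to Y$ in $I$ and $p:X\to Y$ in $P$, with base changes $j':p^{-1}(U)\to X$ and $p':p^{-1}(U)\to U$, the canonical map $j_!p'_*\to p_*j'_!$ is an equivalence (mBC).
\end{enumerate}
A natural transformation is \emph{compatible with $I$}, respectively \emph{with $P$}, if its Beck--Chevalley maps for the functors $j_!$, respectively $p_*$, are equivalences. It is a \emph{morphism} of six functor formalisms if it is compatible with both.
\end{ddd}

In particular, every natural equivalence is a morphism. For an open inclusion $j:U\to X$ and a closed inclusion $i:Z\to X$, base change shows that $j_!$ and $i_*$ are fully faithful. We set
\[
1_U:=j_!1,\qquad 1_Z:=i_*1\qquad\text{in }D(X).
\]
The object $1_U$ is covariant in $U$, and $1_Z$ is contravariant in $Z$. For $M$ in $D(X)$ and $f:Y\to X$, the projection and base change formulas give
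\begin{equation}\label{eq:ind}
1_U\otimes M\simeq j_!j^*M,\quad 1_Z\otimes M\simeq i_*i^*M,\quad f^*1_U\simeq 1_{f^{-1}(U)},\quad f^*1_Z\simeq 1_{f^{-1}(Z)}.
\end{equation}

\begin{rem}\label{rem:functorial}
Fix $M$ in $D(X)$. For $f:Y\to X$, the object $f_*f^*M$ represents the functor $N\mapsto\Map_{D(Y)}(f^*N,f^*M)$. By the Yoneda lemma, $f_*f^*M$ is therefore a contravariant functor of the space $Y$ over $X$.
\end{rem}

\subsection{Descent and finitariness}

\begin{ddd}\label{ddd:descent}
Let $D$ be a six functor formalism on $\LCH$.
\begin{enumerate}
\item $D$ is \emph{localizing} if $D(\emptyset)\simeq0$ and, for every open $U\subseteq X$, the categories $D(U)$ and $D(X\setminus U)$ form a stable recollement of $D(X)$.
\item $D$ has \emph{open exhaustions} if $D(X)\to\lim_iD(U_i)$ is an equivalence for every filtered open cover $(U_i)_i$ of a space $X$.
\item $D$ has \emph{canonical descent} if it is localizing and has open exhaustions.
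\item $D$ is \emph{finitary} if $\colim_iD(X_i)\to D(\lim_iX_i)$ is an equivalence in $\PrL$ for every cofiltered system $(X_i)_i$ in $\CH$.
\item $D$ is \emph{stalk-determined on $X$} if the restrictions $D(X)\to D(\{x\})$, for $x$ in $X$, are jointly conservative.
\item $D$ is \emph{section-determined} if, for every $X$, the functors $M\mapsto p_{U,*}(M|_U)$ on $D(X)$, for $U$ open in $X$, are jointly conservative.
\end{enumerate}
\end{ddd}

Given $D(\emptyset)\simeq0$, the recollement condition says exactly that the restrictions to $U$ and $X\setminus U$ are jointly conservative, or equivalently that
\begin{equation}\label{eq:loc}
1_U\to 1\to 1_{X\setminus U}
\end{equation}
is a cofibre sequence.

\begin{ex}\label{ex:shv}
For $E$ in $\CAlg(\PrL)$, the functor $\Shv(-,E)\simeq\Shv(-,\Sp)\otimes E$ is a finitary six functor formalism with canonical descent; see \cite{Vol} and \cite[Example 2.24]{BV}. Its functors $j_!$ and $p_*$, for $j$ in $I$ and $p$ in $P$, are obtained from those for $\Sp$ by tensoring with $E$. We mark the operations on sheaves with a hat.
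\end{ex}

\begin{lem}\label{lem:effective}
Let $D$ be a six functor formalism and $(U_i)_i$ a filtered open cover of $X$. The following are equivalent:
\begin{enumerate}
\item the functor $R:D(X)\to\lim_iD(U_i)$ is an equivalence;
\item the restrictions $D(X)\to D(U_i)$ are jointly conservative;
\item the map $\colim_i1_{U_i}\to1$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j_i:U_i\to X$ be the inclusions. The functor $R$ has the left adjoint $(M_i)_i\mapsto\colim_ij_{i,!}M_i$. For $i\ge k$ we have $j_k^*j_{i,!}M_i\simeq M_k$ by I-bc, so the unit is an equivalence. Hence $R$ is an equivalence if and only if it is conservative, and also if and only if the counit is an equivalence. By \eqref{eq:ind}, the counit at $M$ is $\colim_i1_{U_i}\otimes M\to M$.
\end{proof}

We call a filtered open cover with these properties \emph{effective}. By the third condition and \eqref{eq:ind}, the preimage of an effective cover under any map is effective. The condition $(\mathrm E_\kappa)$ from the introduction says that the cover of $[0,\kappa)$ by its proper initial segments is effective.

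\begin{lem}\label{lem:MV}
Let $D$ be localizing.
\begin{enumerate}
\item For open subsets $U,V$ and closed subsets $A,B$ of $X$, the squares
\[
\xymatrix{1_{U\cap V}\ar[r]\ar[d]&1_U\ar[d]\\1_V\ar[r]&1_{U\cup V}}
\qquad\qquad
\xymatrix{1_{A\cup B}\ar[r]\ar[d]&1_A\ar[d]\\1_B\ar[r]&1_{A\cap B}}
\]
are pushouts in $D(X)$.
\item Let $(Z_i)_i$ be a cofiltered family of closed subsets of $X$ with intersection $Z$. If the cover of $X\setminus Z$ by the sets $X\setminus Z_i$ is effective, then $\colim_i1_{Z_i}\simeq1_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:ind}, the total cofibre of the left square vanishes on $U$, on $V\setminus U$ and on $X\setminus(U\cup V)$. It is therefore zero by localization. The assertion on the right square follows by passing to complements, using \eqref{eq:loc}. In the second part we have $\colim_i1_{X\setminus Z_i}\simeq1_{X\setminus Z}$ by Lemma \ref{lem:effective}, and we again use \eqref{eq:loc}.
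\end{proof}

\subsection{Cohomology theories}

Let $\cC$ be a cocomplete stable $\infty$-category.

\begin{ddd}\label{ddd:coh}
A functor $H:\CH^{\op}\to\cC$ is a \emph{cohomology theory} if it satisfies:
\begin{itemize}
\item[(H1)] $H(\emptyset)\simeq0$.
\item[(H2)] $H(A\cup B)\simeq H(A)\times_{H(A\cap B)}H(B)$ for closed subsets $A,B$ of a compact Hausdorff space.
\item[(H3)] $\colim_iH(Z_i)\simeq H(\bigcap_iZ_i)$ for every cofiltered family of closed subsets of a compact Hausdorff space.
\end{itemize}
All equivalences here are the canonical maps. We call $H$ \emph{finitary} if it sends all cofiltered limits in $\CH$ to colimits, and \emph{homotopy invariant} if it inverts the projections $Y\times[0,1]\to Y$.
\end{ddd}

Cohomology theories send finite disjoint unions to direct sums. They are closed under cofibres and under $H\mapsto H(Y\times-)$ for $Y$ in $\CH$.

\begin{lem}\label{lem:GammaD}
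If $D$ has canonical descent, then for every $e$ in $D(\pt)$ the functor
\[
\Gamma^D_e:\CH^{\op}\to D(\pt),\qquad X\mapsto p_{X,*}p_X^*e
\]
is a cohomology theory.
\end{lem}

\begin{proof}
For closed $Z\subseteq X$ we have $\Gamma^D_e(Z)\simeq p_{X,*}(1_Z\otimes p_X^*e)$, naturally in $Z$. Since $p_{X,*}$ is cocontinuous, the axioms follow from Lemma \ref{lem:MV}.
\end{proof}

The functor $\Gamma^D$ of the introduction is the case $e=1$.

\section{Uniqueness of cohomology theories}

This section proves Theorem \ref{intro:coh}. It does not involve six functor formalisms. Throughout, $\cC$ is a cocomplete stable $\infty$-category.

\subsection{A swindle on ordinals}

Let $\kappa$ be a limit ordinal. Define $g:[0,\kappa]\to[0,\kappa]$ by
\[
g(\alpha+1):=\alpha,\qquad g(\lambda):=\lambda\quad\text{if $\lambda$ is zero or a limit}.
\]
For $\beta<\kappa$ we have $g^{-1}([0,\beta])=[0,\beta+1]$. The clopen sets $[0,\beta]$ and their complements generate the topology, so $g$ is continuous. Let $\iota_\alpha:\pt\to[0,\kappa]$ be the inclusion of $\alpha$.

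The next lemma is an abstract form of the fact that a locally constant function on $[0,\kappa]$ changes from $0$ to $\kappa$ by the sum of its jumps.

\begin{lem}\label{lem:swindle}
Let $G$ be a contravariant functor to $\cC$ on the category of closed subspaces of $[0,\kappa]$ and all continuous maps between them. Assume that $G$ sends finite disjoint unions to direct sums, and that
\begin{equation}\label{eq:germ}
\colim_{\alpha<\gamma}G((\alpha,\gamma])\to G(\{\gamma\})
\end{equation}
is an equivalence for every limit ordinal $\gamma\le\kappa$. Then every map $u:M\to G([0,\kappa])$ with $g^*u\simeq u$ satisfies $\iota_0^*u\simeq\iota_\kappa^*u$.
\end{lem}

\begin{proof}
For $\alpha\le\kappa$, let $F_\alpha$ be the fibre of $G([0,\kappa])\to G((\alpha,\kappa])$. This is a diagram indexed by $[0,\kappa]$. Since $[0,\alpha]$ is clopen, restriction identifies $F_\alpha$ with $G([0,\alpha])$, and the transition maps with the inclusions of summands. The pullback maps $e_\beta:G(\pt)\to G([0,\beta])\simeq F_\beta$ determine a map of diagrams
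\[
\phi_\alpha:\bigoplus_{\beta\le\alpha}G(\pt)\to F_\alpha,
\]
because the source is left Kan extended from the underlying set of $[0,\kappa]$.

We show by induction that every $\phi_\gamma$ is an equivalence. This is clear for $\gamma=0$. For $\gamma>0$, the cofibre of $\colim_{\alpha<\gamma}F_\alpha\to F_\gamma$ is the source of \eqref{eq:germ}. The map \eqref{eq:germ} is an equivalence, by assumption if $\gamma$ is a limit and trivially if $\gamma$ is a successor. Thus $e_\gamma$ maps $G(\pt)$ by an equivalence to this cofibre. By induction $\colim_{\alpha<\gamma}\phi_\alpha$ is an equivalence, and hence so is $\phi_\gamma$.

Now regard $e_\beta$ as a map to $G([0,\kappa])$. It is the pullback map on $[0,\beta]$ and zero on the complement, and we have shown that these maps exhibit $G([0,\kappa])$ as $\bigoplus_{\beta\le\kappa}G(\pt)$. We have
\[
g^*e_\beta\simeq e_{\beta+1}\quad(\beta<\kappa),\qquad g^*e_\kappa\simeq e_\kappa .
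\]
Write each $\beta\le\kappa$ as $\lambda+n(\beta)$, where $\lambda$ is zero or a limit and $n(\beta)$ is finite. Define $\rho:G([0,\kappa])\to G(\pt)$ by $\rho e_\beta:=n(\beta)\cdot\id$. Then
\[
\rho\circ(g^*-\id)\simeq\iota_0^*-\iota_\kappa^* ,
\]
since both sides send $e_\beta$ to $\id$ for $\beta<\kappa$, and send $e_\kappa$ to $0$. Composing with $u$ proves the lemma.
\end{proof}

\subsection{The Cantor set and the interval}

Let $C_n:=\{0,1\}^n$, and let $C=\lim_nC_n$ be the Cantor set. We write $x|n$ for the first $n$ entries of a sequence $x$.

\begin{prop}\label{prop:cantor}
Let $H$ be a contravariant functor from metrizable profinite sets to $\cC$. Assume that $H$ sends finite disjoint unions to direct sums and satisfies \textup{(H3)} for decreasing sequences. Then $\colim_nH(C_n)\to H(C)$ is an equivalence.
\end{prop}

\begin{proof}
Let $H'$ be the left Kan extension of the restriction of $H$ to finite sets. Since profinite sets are the pro-objects in finite sets, $H'$ sends sequential limits to colimits. It therefore also satisfies the hypotheses, and $H'(C)\simeq\colim_nH(C_n)$. Replacing $H$ by the cofibre of $H'\to H$, we may assume that $H$ vanishes on finite sets, and we must show that $H(C)\simeq0$.

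For $n<\omega$, let $r_n:C\to C$ keep the first $n$ entries and replace all others by $0$. Put $r_\omega:=\id$. The map
\[
r:[0,\omega]\times C\to C,\qquad r(n,x):=r_n(x)
\]
is continuous. Consider the closed subspace
\[
T:=\{(n,x)\in[0,\omega]\times C\mid r_n(x)=x\}.
\]
Its fibre over $n<\omega$ is finite, and its fibre over $\omega$ is $C$. Let $T_{\ge n}$ be the part over $[n,\omega]$. Then $T_{\ge n}$ is the disjoint union of $T_{\ge n+1}$ and a finite set, so $H(T_{\ge n})\simeq H(T_{\ge n+1})$. By (H3), the inclusion $s:C\to T$ of the fibre over $\omega$ induces an equivalence $H(s)$.

Define $a,b:T\to C$ by $a(n,x):=x$ and $b(n,x):=r_{g(n)}(x)$. Since $as=bs=\id$, we obtain $H(a)\simeq H(b)$. The map
\[
t:[0,\omega]\times C\to T,\qquad t(n,x):=(n,r_n(x))
\]
satisfies $at=r$ and $bt=r\circ(g\times\id)$. Consequently $u:=H(r):H(C)\to H([0,\omega]\times C)$ satisfies $(g\times\id)^*u\simeq u$. Lemma \ref{lem:swindle}, applied to $G:=H(-\times C)$ and $\kappa=\omega$, gives
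\[
H(r_0)\simeq H(r_\omega)=\id_{H(C)}.
\]
But $r_0$ is constant, so $H(r_0)$ factors through $H(\pt)\simeq0$. Hence $H(C)\simeq0$.
\end{proof}

\begin{prop}\label{prop:interval}
For every cohomology theory $H$, the map $H(\pt)\to H([0,1])$ is an equivalence.
\end{prop}

\begin{proof}
For $w$ in $C_n$, let $J_w\subseteq[0,1]$ be the closed interval of length $2^{-n}$ with left endpoint $\sum_{k=1}^nw_k2^{-k}$. Put $C_\omega:=C$. For $n<\omega$ and $m\le\omega$ define
\[
X_{n,m}:=\{(t,w)\in[0,1]\times C_m\mid t\in J_{w|\min(n,m)}\}.
\]
These spaces form an inverse system in $(n,m)$. The space $X_n:=X_{n,n}$ is the disjoint union of the intervals $J_w$, for $w$ in $C_n$. The closed subsets $X_{n,\omega}$ of $[0,1]\times C$ decrease with $n$. Their intersection $X_\infty$ is the graph of the binary expansion map $C\to[0,1]$, so it projects homeomorphically onto $C$.

For $n\le m<\omega$ we have $X_{n,m}\cong X_n\times C_{m-n}$, and $X_{n,\omega}\cong X_n\times C$. We obtain
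\[
\colim_nH(X_n)\simeq\colim_n\colim_{m<\omega}H(X_{n,m})\simeq\colim_nH(X_{n,\omega})\simeq H(X_\infty)\simeq H(C).
\]
The first step is cofinality of the diagonal, the second is Proposition \ref{prop:cantor} for $H(X_n\times-)$, and the third is (H3). The projections $X_n\to C_n$ induce a map $\colim_nH(C_n)\to\colim_nH(X_n)$. Its composite with the equivalence above is the map in Proposition \ref{prop:cantor}, so it is an equivalence.

Write $\tilde H(Y)$ for the cofibre of $H(\pt)\to H(Y)$. The cofibre of $H(C_n)\to H(X_n)$ is $Q_n:=\bigoplus_{w\in C_n}\tilde H(J_w)$, and we have shown that $\colim_nQ_n\simeq0$. The interval $J_w$ is the union of $J_{w0}$ and $J_{w1}$, which meet in one point. By (H2), the restriction $\tilde H(J_w)\to\tilde H(J_{w0})\oplus\tilde H(J_{w1})$ is an equivalence. Thus all maps $Q_n\to Q_{n+1}$ are equivalences, and $\tilde H([0,1])=Q_0\simeq0$.
\end{proof}

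\subsection{The uniqueness theorem}

\begin{theorem}\label{thm:coh}
Let $\cC$ be a cocomplete stable $\infty$-category.
\begin{enumerate}
\item Every cohomology theory with values in $\cC$ is homotopy invariant.
\item Every cohomology theory with values in $\cC$ is finitary.
\item A transformation of cohomology theories which is an equivalence on $\pt$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first assertion, apply Proposition \ref{prop:interval} to $H(Y\times-)$.

For the second, it suffices to consider an inverse system $(X_i)_i$ indexed by a directed poset, with maps $f_{ki}:X_i\to X_k$ for $k\le i$. Embed each $X_i$ in a cube $Q_i=[0,1]^{S_i}$, and set
\[
K_i:=\Big\{y\in\prod_kQ_k\ \Big|\ y_i\in X_i\text{ and }y_k=f_{ki}(y_i)\text{ for all }k\le i\Big\}.
\]
These closed subsets form a cofiltered family with intersection $\lim_iX_i$. The projections $K_i\to X_i$ are natural in $i$. They are homotopy equivalences because $K_i\cong X_i\times\prod_{k\not\le i}Q_k$. So the claim follows from the first assertion and (H3).

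For the third, we pass to the cofibre and show that $H(\pt)\simeq0$ implies $H(X)\simeq0$ for all $X$. Embed $X$ in a cube $[0,1]^S$. By a \emph{box} we mean a product of nonempty closed subintervals of $[0,1]$, one for each element of $S$. Boxes are contractible, so $H$ vanishes on them. The intersection of two boxes is a box or is empty. By (H1), (H2) and induction on the number of boxes, $H$ vanishes on all finite unions of boxes. The finite unions of boxes which contain $X$ form a cofiltered family. Its intersection is $X$: if $y\notin X$, then each point of $X$ has a box neighbourhood missing $y$, and finitely many of these cover $X$. Now (H3) gives $H(X)\simeq0$.
\end{proof}

\section{The main result}

We first recall the comparison transformation and prove that it is an equivalence for every formalism with canonical descent. We then reduce open exhaustions to the conditions $(\mathrm E_\kappa)$ and deduce the theorems of the introduction.

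\subsection{The transformation $\cB$}

Let $D$ be a six functor formalism with canonical descent, and put $E:=D(\pt)$. By a theorem of Aoki \cite[Theorem A]{Aok}, there is an adjunction
\begin{equation}\label{eq:aoki}
\Shv(-,\Sp):\mathbf{Frame}\rightleftarrows\CAlg(\PrL):\cIdem ,
\end{equation}
where $\cIdem$ denotes the frame of idempotent coalgebras. The assignment $U\mapsto1_U$ is a map of frames $\Open(X)\to\cIdem(D(X))$, natural in $X$ \cite[Lemma 3.3]{BV}. Its adjoint and the functor $p_X^*:E\to D(X)$ together give a functor on $\Shv(X,\Sp)\otimes E$. We need the following properties of this construction.

\begin{prop}[{\cite[Proposition 3.4 and Lemma 3.11]{BV}}]\label{prop:B}
This defines a natural transformation
\[
\cB:\Shv(-,E)\to D
\]
of functors $\LCH^{\op}\to\CAlg(\PrL)$. It is the identity on $\pt$ and is compatible with $I$. For every closed inclusion $i:Z\to X$, the Beck--Chevalley map $\cB_X\hat i_*\to i_*\cB_Z$ is an equivalence.
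\end{prop}

These two results of \cite{BV} use only canonical descent, and none of the hypotheses (b), (c), (d).

\subsection{Properties of $\cB$}

We keep the assumption that $D$ has canonical descent.

\begin{prop}\label{prop:generate}
For every $X$, the objects $1_U\otimes p_X^*e$, with $U$ open in $X$ and $e$ in $E$, generate $D(X)$. In particular, $D$ is section-determined.
\end{prop}

\begin{proof}
Restriction from the one-point compactification of $X$ to $X$ is cocontinuous and essentially surjective, and it preserves objects of the given form. So we may assume that $X$ is compact. Let $\cL\subseteq D(X)$ be the smallest full stable subcategory which contains the given objects and is closed under colimits. Fix $M$ in $D(X)$. By P-ra, the functor
\[
\Phi:D(X\times X)\to D(X),\qquad\Phi(K):=\pr_{1,*}(K\otimes\pr_2^*M)
\]
is cocontinuous. For open subsets $U,V$ of $X$ we have $1_{U\times V}\simeq\pr_1^*1_U\otimes\pr_2^*1_V$ by \eqref{eq:ind}. Hence P-pf and P-bc give
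\[
\Phi(1_{U\times V})\simeq1_U\otimes\pr_{1,*}\pr_2^*(1_V\otimes M)\simeq1_U\otimes p_X^*p_{X,*}(1_V\otimes M),
\]
which belongs to $\cL$.

The rectangles $U\times V$ are closed under finite intersections. By Lemma \ref{lem:MV} and induction, $\Phi(1_W)$ belongs to $\cL$ for every finite union $W$ of rectangles. By open exhaustions the same holds for every open $W\subseteq X\times X$. By \eqref{eq:loc}, $\Phi(1_Z)$ then belongs to $\cL$ for every closed $Z\subseteq X\times X$. Taking for $Z$ the image of the diagonal $\Delta$, we find that
\[
\Phi(\Delta_*1)\simeq\pr_{1,*}\Delta_*\Delta^*\pr_2^*M\simeq M
\]
belongs to $\cL$. Thus $\cL=D(X)$.

For any $X$, the last assertion follows from $\Map(1_U\otimes p_X^*e,M)\simeq\Map(e,p_{U,*}(M|_U))$.
\end{proof}

The next two proofs follow those of \cite[Corollary 3.14 and Theorem 3.16]{BV}, with Theorem \ref{thm:coh} in place of Clausen's theorem.

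\begin{prop}\label{prop:compact}
For compact $X$, the Beck--Chevalley map $b_X:\hat p_{X,*}\to p_{X,*}\cB_X$ is an equivalence.
\end{prop}

\begin{proof}
Under the Yoneda embedding, the component of $b_X$ at a sheaf $F$ is the map
\begin{equation}\label{eq:bX}
\Map(\hat p_X^*e',F)\to\Map(p_X^*e',\cB_XF),\qquad e'\in E,
\end{equation}
induced by the functor $\cB_X$. Fix $e$ in $E$ and take $F=\hat p_X^*e$. Since $\cB$ is natural, these maps define a transformation $\Gamma_e^{\Shv(-,E)}\to\Gamma_e^D$. Both functors are cohomology theories by Lemma \ref{lem:GammaD}, and the transformation is the identity on $\pt$. By Theorem \ref{thm:coh}, $b_X$ is an equivalence at $\hat p_X^*e$ for every compact $X$.

Let $i:Z\to X$ be a closed inclusion. Beck--Chevalley maps are compatible with pasting, so $b_Z$ is the composite
\[
\hat p_{X,*}\hat i_*\xrightarrow{\ b_X\hat i_*\ }p_{X,*}\cB_X\hat i_*\longrightarrow p_{X,*}i_*\cB_Z .
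\]
The second map is an equivalence by Proposition \ref{prop:B}. Hence $b_X$ is an equivalence at $\hat i_*\hat p_Z^*e\simeq\hat1_Z\otimes\hat p_X^*e$. These objects generate $\Shv(X,E)$, by \eqref{eq:loc} and Proposition \ref{prop:generate} applied to sheaves. The source and target of $b_X$ are cocontinuous, so $b_X$ is an equivalence.
\end{proof}

\begin{prop}\label{prop:ff}
For every $X$ in $\LCH$, the functor $\cB_X$ is fully faithful.
\end{prop}

\begin{proof}
Fix $F$ in $\Shv(X,E)$ and $e$ in $E$. For a locally closed subspace $S\subseteq X$, the functor $\cB_S$ induces a map
\[
\theta_S:\Map_{\Shv(S,E)}(\hat p_S^*e,F|_S)\to\Map_{D(S)}(p_S^*e,(\cB_XF)|_S),
\]
which is natural in $S$. For compact $S$ it is an instance of \eqref{eq:bX}, so it is an equivalence.

Let $j:U\to X$ be an open inclusion. Consider the directed poset of subspaces of $U$ which are compact, or are open with compact closure in $U$. The open members are cofinal, and so are the compact members. By open exhaustions, $\theta_U$ is the limit of the maps $\theta_S$ over the open members. It is therefore also the limit over the compact members, and so it is an equivalence.

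Since $\cB$ is compatible with $I$, adjunction identifies $\theta_U$ with the map
\[
\Map(F',F)\to\Map(\cB_XF',\cB_XF)
\]
for $F'=\hat j_!\hat p_U^*e$. The sheaves $F'$ for which this map is an equivalence for all $F$ form a stable subcategory closed under colimits. It contains the generators of Proposition \ref{prop:generate}, so it is all of $\Shv(X,E)$.
\end{proof}

\subsection{Open exhaustions and ordinals}

In this subsection $D$ is only assumed to be localizing.

\begin{prop}\label{prop:ordinals}
Let $D$ be a localizing six functor formalism and $\mu$ an infinite cardinal. Assume that $D$ satisfies $(\mathrm E_\kappa)$ for all regular $\kappa\le\mu$. Then for every space $X$ and every open cover of $X$ with at most $\mu$ members, the restrictions to the members are jointly conservative on $D(X)$.
\end{prop}

\begin{proof}
We use induction on the cardinality $\kappa$ of the cover, for all spaces at once. Finite covers are handled by localization. Let $\kappa\le\mu$ be infinite, let $(V_\beta)_{\beta<\kappa}$ be an open cover of $X$, and let $M$ in $D(X)$ vanish on every $V_\beta$. We must show that $M\simeq0$. Put
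\[
U_\alpha:=\bigcup_{\beta<\alpha}V_\beta\qquad(\alpha\le\kappa).
\]
By induction, $M$ vanishes on $U_\alpha$ for $\alpha<\kappa$. If $\kappa$ is singular, then fewer than $\kappa$ of these sets cover $X$, and we are done by induction. So assume that $\kappa$ is regular.

For a proper map $f:Y\to X$, put $T(Y):=f_*f^*M$. This is a contravariant functor of $Y$ over $X$ by Remark \ref{rem:functorial}. It sends finite disjoint unions to direct sums by Lemma \ref{lem:MV}. We claim that $G:=T(X\times-)$ satisfies the hypotheses of Lemma \ref{lem:swindle}. Let $\gamma\le\kappa$ be a limit ordinal. The cover of $[0,\gamma)$ by the sets $[0,\alpha]$, for $\alpha<\gamma$, is effective. For $\gamma<\kappa$ this holds by induction, and for $\gamma=\kappa$ it holds by $(\mathrm E_\kappa)$. By Lemma \ref{lem:MV},
\[
\colim_{\alpha<\gamma}1_{(\alpha,\gamma]}\simeq1_{\{\gamma\}}\qquad\text{in }D([0,\gamma]).
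\]
Pull this back to $X\times[0,\gamma]$, tensor with the pullback of $M$, and push forward along the proper projection to $X$. All three operations are cocontinuous, so \eqref{eq:germ} is an equivalence. This proves the claim.

Consider the following subsets of $X\times[0,\kappa]$:
\[
W:=\{(x,\alpha)\mid x\notin U_\alpha\},\qquad W':=X\times\{\kappa\}.
\]
The complement of $W$ is $\bigcup_{\beta<\kappa}V_\beta\times(\beta,\kappa]$, so $W$ is closed. It contains $X\times\{0\}$ and is disjoint from $W'$. Since $g(\alpha)\le\alpha$ and $g(\kappa)=\kappa$, the map $\id\times g$ preserves both $W$ and $W'$.

Let $O$ be the open complement of $W\sqcup W'$. The sets $O\cap(X\times[0,\alpha))$, for $\alpha<\kappa$, form an effective cover of $O$, because this cover is pulled back from $[0,\kappa)$. The set with index $\alpha$ lies over $U_\alpha$, so the pullback of $M$ vanishes on it. Hence the pullback of $M$ vanishes on $O$. By localization, restriction gives an equivalence
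\[
G([0,\kappa])=T(X\times[0,\kappa])\xrightarrow{\ \simeq\ }T(W)\oplus T(W').
\]

Let $u:M\to G([0,\kappa])$ be the map whose first component is the pullback $M=T(X)\to T(W)$ and whose second component is zero. Both components are invariant under $\id\times g$, which is a map over $X$. So $g^*u\simeq u$, and Lemma \ref{lem:swindle} gives $\iota_0^*u\simeq\iota_\kappa^*u$. Now $\iota_0^*u\simeq\id_M$ because $X\times\{0\}\subseteq W$, whereas $\iota_\kappa^*u\simeq0$. Therefore $M\simeq0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{thm:main}
Let $D$ be a six functor formalism on $(\LCH,I,P)$ with canonical descent. Then $\cB:\Shv(-,D(\pt))\to D$ is an equivalence of six functor formalisms.
\end{theorem}

\begin{proof}
Each $\cB_X$ is cocontinuous, and it is fully faithful by Proposition \ref{prop:ff}. Its essential image is thus a stable subcategory closed under colimits. This subcategory contains $\cB_X(\hat1_U\otimes\hat p_X^*e)\simeq1_U\otimes p_X^*e$ for all $U$ and $e$. By Proposition \ref{prop:generate} it is all of $D(X)$. So $\cB$ is a natural equivalence, and as such it is compatible with $I$ and $P$.
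\end{proof}

\begin{kor}\label{kor:class}
Evaluation at $\pt$ is an equivalence from the $\infty$-category of six functor formalisms with canonical descent, and their morphisms, to $\CAlg(\PrL)$. In particular, $\Shv(-,\Sp)$ is initial among these formalisms.
\end{kor}

\begin{proof}
Essential surjectivity is Example \ref{ex:shv}. By Theorem \ref{thm:main}, it remains to compute the morphisms from $\Shv(-,E)$ to a formalism $D$ with canonical descent. The tensor product is the coproduct in $\CAlg(\PrL)$, and $\pt$ is initial in $\LCH^{\op}$. So by \eqref{eq:aoki} the space of all natural transformations $\Shv(-,E)\to D$ is
\[
\Map\big(\Open(-),\cIdem(D(-))\big)\times\Map_{\CAlg(\PrL)}(E,D(\pt)).
\]
The first factor is discrete, and the projection to the second is evaluation at $\pt$. If a transformation is compatible with $I$, then its first component is $U\mapsto1_U$. Conversely, the transformation with this first component and with second component $\phi$ is $\cB\circ\Shv(-,\phi)$. It is a morphism by Example \ref{ex:shv} and Theorem \ref{thm:main}. Hence the space of morphisms maps by an equivalence to the second factor.
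\end{proof}

\begin{theorem}\label{thm:tfae}
For a localizing six functor formalism $D$ on $\LCH$, the five conditions of Theorem \ref{intro:tfae} are equivalent.
\end{theorem}

\begin{proof}
Condition (1) implies (2) and (3) by Example \ref{ex:shv}, and (2) implies (1) by Theorem \ref{thm:main}. Condition (5) implies (2) by Proposition \ref{prop:ordinals} and Lemma \ref{lem:effective}. It is clear that (4) implies (5).

Assume (2), and let $M$ in $D([0,\gamma))$ have vanishing stalks. Then $M$ vanishes on $[0,\alpha)$ for all $\alpha\le\gamma$ by transfinite induction, using localization at successors and open exhaustions at limits. This gives (4).

Finally assume (3). We have $\{\kappa\}=\lim_{\alpha<\kappa}[\alpha,\kappa]$. Passing to right adjoints, $D(\{\kappa\})$ is the limit of the categories $D([\alpha,\kappa])$ along the fully faithful pushforwards. In other words, it is their intersection inside $D([0,\kappa])$. Let $j:[0,\kappa)\to[0,\kappa]$ be the inclusion, and let $M$ in $D([0,\kappa))$ vanish on $[0,\alpha)$ for every $\alpha<\kappa$. By localization, $j_!M$ lies in every $D([\alpha,\kappa])$, hence in $D(\{\kappa\})$. So $M\simeq j^*j_!M\simeq0$, which proves (5).
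\end{proof}

\begin{rem}
An ordinal is covered by open subsets which are profinite, so it is hypercomplete \cite[Corollary 7.2.1.12 and Theorem 7.2.3.6]{HTT}. Condition (4) therefore holds whenever $D$ is stalk-determined on all hypercomplete spaces, as is required of the continuous formalisms of \cite{Zhu}; compare \cite[Corollary 3.21]{BV}.
\end{rem}

The definitions also make sense on the full subcategory of second countable spaces in $\LCH$. There a single test space is enough.

\begin{theorem}\label{thm:countable}
A localizing six functor formalism $D$ on second countable locally compact Hausdorff spaces is equivalent to $\Shv(-,D(\pt))$ if and only if it is stalk-determined on $\nat$.
\end{theorem}

\begin{proof}
Sheaves are stalk-determined on $\nat$. Conversely, this condition implies $(\mathrm E_\omega)$. The proof of Proposition \ref{prop:ordinals} for $\mu=\omega$ uses only locally closed subspaces of $[0,\omega]$ and of $X\times[0,\omega]$. Every open cover of a second countable space has a countable subcover, so $D$ has open exhaustions by Lemma \ref{lem:effective}.

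The proof of Theorem \ref{thm:main} now applies without change, because it never leaves the class of second countable spaces. Indeed, Propositions \ref{prop:B}--\ref{prop:ff} use only finite products, locally closed subspaces, one-point compactifications, and the third assertion of Theorem \ref{thm:coh}. For a compact metrizable space, the proof of that assertion involves only compact metrizable spaces, since the set $S$ can be chosen countable.
\end{proof}

\section{Examples}

We conclude by showing that the hypotheses which remain in Theorem \ref{intro:tfae} are needed.

\subsection{Localization without open exhaustions}

\begin{prop}\label{prop:Dkappa}
For every regular cardinal $\kappa$ there is a localizing six functor formalism $D_\kappa$ on $\LCH$ which satisfies $(\mathrm E_\lambda)$ for all regular $\lambda\ne\kappa$, but does not satisfy $(\mathrm E_\kappa)$.
\end{prop}

\begin{proof}
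Let $\cK$ be the class of small diagram shapes which are $\kappa$-small or $\kappa^+$-filtered. For an $\infty$-category $\cA$ with $\cK$-indexed colimits, let $y:\cA\to L(\cA)$ be the cocompletion relative to these colimits \cite[Proposition 5.3.6.2]{HTT}. The functor $y$ is fully faithful and preserves $\cK$-indexed colimits. Restriction along $y$ identifies the $\infty$-category of cocontinuous functors from $L(\cA)$ to a cocomplete target with that of functors from $\cA$ preserving $\cK$-indexed colimits. The construction $L$ is symmetric monoidal \cite[Section 4.8.1]{HA}. We define
\[
D_\kappa(X):=L(\Shv(X,\Sp)).
\]

We first check that the values are presentable and stable. The category $\cA=\Shv(X,\Sp)$ is generated by the sheaves $\hat1_U$ for $\sigma$-compact open $U$. These are $\omega_1$-compact, since sections over $U$ are a countable limit of sections over compact subsets. So $\cA$ is $\kappa^+$-compactly generated. Every $\kappa$-small diagram in $\cA$ is a $\kappa^+$-filtered colimit of diagrams in the subcategory $\cA^{\kappa^+}$ of $\kappa^+$-compact objects. Hence functors on $\cA$ preserving $\cK$-indexed colimits correspond to functors on $\cA^{\kappa^+}$ preserving $\kappa$-small colimits. This gives
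\[
L(\cA)\simeq\Ind_\kappa(\cA^{\kappa^+}),
\]
which is presentable and stable.

By its universal property, $L$ acts on natural transformations as well as on functors, so it preserves adjunctions between cocontinuous functors. Thus $L(\hat j_!)$ and $L(\hat p_*)$ are the required adjoints for $j$ in $I$ and $p$ in $P$. The maps in the base change, projection and mBC conditions are transformations of functors which are cocontinuous in each variable. They are equivalences on the image of $y$, which generates. So $D_\kappa$ is a six functor formalism. It is localizing because $L(0)\simeq0$ and $y$ preserves the cofibre sequence \eqref{eq:loc}.

By Lemma \ref{lem:effective}, the condition $(\mathrm E_\lambda)$ says that $y$ preserves the colimit
\[
\colim_{\alpha<\lambda}\hat1_{[0,\alpha]}\simeq\hat1\qquad\text{in }\Shv([0,\lambda),\Sp).
\]
For $\lambda\ne\kappa$ this colimit is $\cK$-indexed, so it is preserved. For $\lambda=\kappa$, the sheaf $\hat1$ is a colimit of $\kappa$ compact objects, so it is $\kappa^+$-compact. Therefore $y(\hat1)$ is $\kappa$-compact. If the colimit were preserved, then $\hat1$ would be a retract of some $\hat1_{[0,\alpha]}$. This is impossible, as the stalk at $\alpha+1$ shows.
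\end{proof}

Note that $D_\omega(\pt)=\Ind(\Sp^{\omega_1})$ is compactly generated. So dualizability of $D(\pt)$ does not make up for the absence of open exhaustions.

\subsection{Open exhaustions without localization}

\begin{ex}\label{ex:square}
The functor $X\mapsto X\times X$ preserves limits, open inclusions, proper maps and filtered open covers. Hence $D(X):=\Shv(X\times X,\Sp)$ is a finitary six functor formalism with open exhaustions and with $D(\emptyset)\simeq0$. We have $D(\pt)\simeq\Sp$, but the value on two points is $\Sp^4$. So $D$ is not equivalent to $\Shv(-,\Sp)$.
\end{ex}

The last example shows that it is not even enough for $D$ to be a sheaf of categories.

\begin{ex}\label{ex:sheafy}
Let $D:=D_\omega$, and let $D'$ be the right Kan extension of $D|_{\CH^{\op}}$ to $\LCH^{\op}$. By cofinality,
\[
D'(X)\simeq\lim_KD(K)\simeq\lim_VD(V),
\]
where $K$ runs over the compact subsets and $V$ over the relatively compact open subsets of $X$. Put $c_X:=\colim_V1_V$ in $D(X)$. The adjunction in the proof of Lemma \ref{lem:effective} identifies $D'(X)$ with the full subcategory of objects $M$ of $D(X)$ for which $c_X\otimes M\to M$ is an equivalence. The pullback along $f:X\to Y$ becomes $c_X\otimes f^*(-)$. Comparing cofinal families of open subsets, we obtain
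\[
p^*c_Y\simeq c_X\quad\text{for proper }p:X\to Y,\qquad\qquad c_{X\times_ZY}\simeq\pr_1^*c_X\otimes\pr_2^*c_Y .
\]
By these identities and the projection formulas, the functors $j_!$ and $p_*$ of $D$ preserve the subcategories, and they provide the required adjoints for $D'$. The projection formulas and mBC are inherited from $D$. So are P-bc, by the first identity, and I-bc, by the second. Thus $D'$ is a six functor formalism.

We have $D'(\emptyset)\simeq0$. Every compact subset lies in a member of a given filtered open cover, so $D'$ has open exhaustions. For an open cover $X=U_1\cup U_2$, the functor
\[
D'(X)\to D'(U_1)\times_{D'(U_1\cap U_2)}D'(U_2)
\]
has a left adjoint, given by the pushout of the extensions by zero, and this left adjoint is fully faithful by I-bc. The functor is also conservative, because $D$ is localizing and every compact subset of $X$ is a union of compact subsets of $U_1$ and $U_2$. So it is an equivalence, and $D'$ is a sheaf on $\LCH$.

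However, $D'$ is not localizing. The cofibre of $\colim_n1_{[0,n]}\to1_{[0,\omega)}$ in $D([0,\omega])=D'([0,\omega])$ is nonzero, since $D$ violates $(\mathrm E_\omega)$. Its images in $D'([0,\omega))$ and $D'(\{\omega\})$ both vanish. In particular, $D'$ is not equivalent to $\Shv(-,D'(\pt))$.
\end{ex}

\end{document}
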